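\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gr}{\mathbf{gr}}
\newcommand{\Ab}{\mathbf{Ab}}
\newcommand{\Pd}{\mathcal{P}}
\newcommand{\Hst}{H^{\mathrm{st}}}
\newcommand{\fr}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{thi}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{On the Djament--Vespa vanishing theorem for\\ automorphism groups of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

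\begin{abstract}
Djament and Vespa showed that a reduced covariant polynomial functor on free groups, tensored with any covariant functor, has zero stable homology over the automorphism groups of free groups. We give a short proof of this theorem, over the integers, using only textbook group homology. We factor the stabilisation map through the holomorph of a free group and argue by induction on $2i+d$, where $i$ is the homological degree and $d$ the polynomial degree.
\smallskip
\begin{center}\textbf{R\'esum\'e}\end{center}
Cette note contient une preuve courte du th\'eor\`eme d'annulation de Djament et Vespa, valable sur les entiers et fond\'ee sur la seule homologie des groupes \'el\'ementaire. Elle consiste \`a factoriser la stabilisation par l'holomorphe d'un groupe libre, puis \`a faire une r\'ecurrence sur $2i+d$, o\`u $i$ est le degr\'e homologique et $d$ le degr\'e polynomial.
\end{abstract}

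\section*{Introduction}

Much is now known about the homology of the automorphism group of the free group $\Z^{*n}$ when $n$ is large. With constant coefficients it stabilises, by Hatcher and Vogtmann \cite{HV98}, and its stable value was found by Galatius \cite{Gal}. Randal-Williams and Wahl \cite{RWW} extended stability to polynomial coefficients, where the stable value depends strongly on variance. Contravariant coefficients are treated by Djament \cite{Dja} and Randal-Williams \cite{RW}, and bivariant ones by Lindell \cite{Lin}; see Katada \cite{Kat} for recent computations. For covariant coefficients, the answer is the following theorem, in which $\gr$ is the category of free groups of finite rank.

\begin{thi}[Djament--Vespa \cite{DV}]\label{th-intro}
Let $\Bbbk$ be a commutative ring and let $F$ and $G$ be functors from $\gr$ to $\Bbbk$-modules. If $F$ is polynomial and vanishes on the trivial group, then
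\[\colim_{n}H_*\big(\Aut(\Z^{*n});F(\Z^{*n})\otimes_\Bbbk G(\Z^{*n})\big)=0.\]
\end{thi}
\noindent (Th\'eor\`eme~1 of \cite{DV} is the case where $\Bbbk=\Z$ and $G$ is the constant functor $\Z$. The body of that article allows any $G$, with $\Bbbk$ equal to $\Z$ or a prime field.)

The purpose of this note is to give a direct proof of Theorem~\ref{th-intro}.

We know of two earlier approaches. That of Djament and Vespa, which gives the whole statement, goes through functor homology. It expresses stable homology by means of an auxiliary category, using \cite{DV10}, and compares that category with $\gr$ by a derived Kan extension. The resulting Tor groups are then shown to vanish by a homotopy on a bar complex and a d\'evissage based on the classification of polynomial functors. The other approach is topological. Hatcher and Wahl \cite{HW} treated the abelianisation functor, and Randal-Williams \cite[\S2]{RW} its tensor powers. His deduction is brief, but it rests on the stability theorem of Hatcher, Vogtmann and Wahl \cite{HV04} for graphs with several marked points, and a d\'evissage is still needed to reach other functors. The proof below uses no functor homology, no stability theorem and no classification of polynomial functors.

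\medskip

Here is the method. A free group $A$ acts on $A*\fr t$ by the automorphisms $t\mapsto ta$, and hence on $F(A*\fr t)$. Suppose that $F$ vanishes on the trivial group and has degree at most $d$. There are three steps.
\begin{enumerate}
\item The image $QF(A)$ of $F(A)$ in $H_0(A;F(A*\fr t))$ has degree at most $d-1$ as a functor of $A$ (Proposition~\ref{pr-Q}).
\item The functor $KF(A)=H_1(A;F(A*\fr t))$ has degree at most $d+1$ (Proposition~\ref{pr-K}).
\item Stabilisation factors through the holomorph $A\rtimes\Aut(A)$. As a result, the stable $H_i$ of $F$ vanishes if the stable $H_i$ of $QF$ and the stable $H_{i-1}$ of $KF$ do (Proposition~\ref{pr-hol}).
\end{enumerate}
Both replacements lower $2i+d$ by one, and the theorem follows by induction. The factor $G$ is carried along as a second variable.

Several ingredients come from earlier work. The automorphism $t\mapsto ta$ is also what makes the homotopy of \cite{DV} work. The two-row spectral sequence of the holomorph is used with constant coefficients in \cite[\S2]{RW}. Souli\'e \cite{Sou1} uses it with twisted coefficients in the direction opposite to ours, to pass from Theorem~\ref{th-intro} to holomorphs. Step~2 goes through a Long--Moody construction \cite{Long}, and it is an elementary analogue of Souli\'e's theorem \cite[Theorem~B]{Sou2} that such constructions raise the polynomial degree by one. What we have not found elsewhere is the drop in degree of step~1 and its use, through step~3, in place of a stability theorem. None of the works just cited is needed in the proofs.

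\section{Notation and background}

We write $\fr X$ for the free group on a finite set $X$, and $\Z^{*n}=\fr{x_1,\dots,x_n}$. Functors are covariant and take values in the category $\Ab$ of abelian groups. A functor $F$ on $\gr$ is \emph{reduced} if it vanishes on the trivial group. For a morphism $f$ of $\gr$ we often write $fv$ for $F(f)(v)$.

\subsection{Group homology}

The inclusion $\Z^{*n}\subset\Z^{*(n+1)}$, together with the extension of automorphisms by $x_{n+1}\mapsto x_{n+1}$, induces the \emph{stabilisation maps} in homology. Along these maps we form
\[\Hst_i(F)=\colim_n H_i\big(\Aut(\Z^{*n});F(\Z^{*n})\big),\]
which is zero for $i<0$. For a functor $B$ on $\gr\times\gr$, we write $\Hst_i(B)$ for the stable homology of $A\mapsto B(A,A)$.

We use two standard facts \cite[Chapter~6]{Wei}. First, let $A$ be a group, $I_A\subset\Z[A]$ its augmentation ideal and $M$ a left $A$-module. Then
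\begin{equation}\label{eq-H1}
H_1(A;M)\simeq\Ker\big(I_A\otimes_{\Z[A]}M\to M\big),
\end{equation}
naturally in the pair $(A,M)$. If $X$ generates $A$, the elements $x-1$ with $x\in X$ generate $I_A$ as a right $\Z[A]$-module.

Second, let $1\to A\to E\to\Gamma\to1$ be an extension with $A$ free, and let $M$ be an $E$-module. Since $H_q(A;M)=0$ for $q\geq2$, the Lyndon--Hochschild--Serre spectral sequence gives an exact sequence
\begin{equation}\label{eq-LHS}
H_{i-1}\big(\Gamma;H_1(A;M)\big)\longrightarrow H_i(E;M)\xrightarrow{\ \varepsilon\ }H_i\big(\Gamma;H_0(A;M)\big),
\end{equation}
natural in the extension and the module. The map $\varepsilon$ is induced by the projections $E\to\Gamma$ and $M\to H_0(A;M)$.

\subsection{Polynomial functors}

Given objects $A_0,\dots,A_d$ of $\gr$, let $p_j$ be the endomorphism of $A_0*\dots*A_d$ that is trivial on $A_j$ and the identity on the other factors. The $p_j$ are commuting idempotents. A functor $F$ is \emph{polynomial of degree at most $d$} if, for all $A_0,\dots,A_d$,
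\begin{equation}\label{eq-deg}
(1-p_0)\cdots(1-p_d)=0\quad\text{on }F(A_0*\dots*A_d).
\end{equation}
The image of this operator is the cross effect $cr_{d+1}F(A_0,\dots,A_d)$ of Eilenberg and Mac Lane \cite{EML}, so this is the definition used in \cite{DV}. The identity \eqref{eq-deg} passes to subfunctors and quotients. For $d=0$ it says that the identity of $F(A_0)$ is induced by the trivial endomorphism of $A_0$. Hence a reduced functor of degree at most $0$ is zero.

\section{Polynomial degree in terms of bases}

We need the following familiar reformulation of \eqref{eq-deg}. For $x\in X$, let $e_x$ be the endomorphism of $\fr X$ that sends $x$ to $1$ and fixes the other letters. An element of $F(\fr X)$ is \emph{supported on} a subset $S\subset X$ if it lies in the image of $F(\fr S)$.

\begin{lm}\label{lm-supp}
For a functor $F$ on $\gr$ and an integer $d\geq0$, the following are equivalent.
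\begin{enumerate}
\item[(a)] $F$ has degree at most $d$.
\item[(b)] For every finite set $X$ and every subset $S$ of $d+1$ letters, $\prod_{x\in S}(1-e_x)$ is zero on $F(\fr X)$.
\item[(c)] For every finite set $X$, the group $F(\fr X)$ is generated by elements each supported on at most $d$ letters.
\end{enumerate}
\end{lm}

\begin{proof}
(a)$\Rightarrow$(b). Write $S=\{s_0,\dots,s_d\}$, choose a partition $X=X_0\sqcup\dots\sqcup X_d$ with $s_j\in X_j$, and take $A_j=\fr{X_j}$. All the $e_x$ and $p_j$ commute, and $1-e_{s_j}=(1-e_{s_j})(1-p_j)$. Multiply these equalities and apply \eqref{eq-deg}.

(b)$\Rightarrow$(c). Expanding $\prod_{x\in X}\big(e_x+(1-e_x)\big)=1$ gives, for $v\in F(\fr X)$,
\[v=\sum_{S\subset X}\ \prod_{x\notin S}e_x\prod_{x\in S}(1-e_x)\,v.\]
The term indexed by $S$ is supported on $S$, and it is zero if $|S|>d$.

(c)$\Rightarrow$(a). Choose a basis $X_j$ of each $A_j$ and let $X$ be their disjoint union. A set of at most $d$ letters misses some $X_j$, and then $1-p_j$ kills every element supported on that set.
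\end{proof}

\section{The auxiliary functors $QF$ and $KF$}

Fix a new letter $t$. For $A$ in $\gr$ put $A^+=A*\fr t$, and extend each morphism $f:A\to A'$ to $f^+:A^+\to A'^+$ by $t\mapsto t$. For $a\in A$, let $\rho_a$ be the automorphism of $A^+$ that fixes $A$ pointwise and sends $t$ to $ta$. We have
\[\rho_a\rho_b=\rho_{ab}\qquad\text{and}\qquad f^+\rho_a=\rho_{f(a)}f^+.\]
Thus, for any functor $F$ on $\gr$, the $\rho_a$ make $F(A^+)$ a left $A$-module, and the pair $(A,F(A^+))$ is functorial in $A$.

\begin{defi}
Let $\eta:F(A)\to F(A^+)\to H_0(A;F(A^+))$ be the natural map induced by the inclusion $A\subset A^+$. Define functors $QF$ and $KF$ on $\gr$ by
\[QF(A)=\eta\big(F(A)\big),\qquad KF(A)=H_1\big(A;F(A^+)\big).\]
\end{defi}

\begin{pr}\label{pr-Q}
If $F$ is reduced of degree at most $d$, with $d\geq1$, then $QF$ is reduced of degree at most $d-1$.
\end{pr}

\begin{proof}
The functor $QF$ is a quotient of $F$, so it is reduced. Let $A=\fr X$, let $S\subset X$ have $d$ elements, and let $v\in F(A)$ lie in the image of $\prod_{s\in S}(1-e_s)$. By Lemma~\ref{lm-supp}(b) it suffices to show that $\eta(v)=0$. Note that $e_sv=0$ for all $s\in S$.

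Choose $x\in S$. For $g\in\fr{x,t}$, let $v(g)\in F(A^+)$ be the image of $v$ under the morphism $A\to A^+$ that sends $x$ to $g$ and fixes the other letters. This morphism commutes with $e_s$ for $s\in S\setminus\{x\}$, so $e_sv(g)=0$ for these $s$. Also $v(1)=0$, because $e_xv=0$. Now apply Lemma~\ref{lm-supp}(b) to $F(A^+)$ and the $d+1$ letters of $S\cup\{t\}$:
\[0=\prod_{s\in S\cup\{t\}}(1-e_s)\,v(tx)=(1-e_x)(1-e_t)\,v(tx)=v(tx)-v(t)-v(x).\]
Since $v(tx)=\rho_xv(t)$, this reads
\[v(x)=\rho_xv(t)-v(t).\]
The class of $v(x)$ in the coinvariants is therefore zero, and that class is $\eta(v)$.
\end{proof}

\begin{pr}[Cf. \cite{Sou2}, Theorem~B]\label{pr-K}
If $F$ has degree at most $d$, then $KF$ is reduced of degree at most $d+1$.
\end{pr}

\begin{proof}
By \eqref{eq-H1}, $KF$ is a subfunctor of
\[L:A\longmapsto I_A\otimes_{\Z[A]}F(A^+),\]
which is reduced because the trivial group has zero augmentation ideal. By Lemma~\ref{lm-supp}(c), the group $L(\fr X)$ is generated by the elements $(x-1)\otimes m$, where $x\in X$ and $m$ is supported on a set $T\subset X\cup\{t\}$ of at most $d$ letters. Such an element comes from $L(\fr S)$ with $S=(T\cap X)\cup\{x\}$, and $|S|\leq d+1$. By the same lemma, $L$ has degree at most $d+1$. Hence so does $KF$.
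\end{proof}

Both constructions are functorial in $F$. We may therefore apply them to the first variable of a functor $B$ on $\gr\times\gr$, which gives functors $QB$ and $KB$ on $\gr\times\gr$. Let $\Pd_d$ be the class of functors $B$ such that $B(-,C)$ is reduced of degree at most $d$ for every $C$. The two propositions show that, for $d\geq1$,
\begin{equation}\label{eq-QK}
B\in\Pd_d\quad\Longrightarrow\quad QB\in\Pd_{d-1}\ \text{ and }\ KB\in\Pd_{d+1}.
\end{equation}

\section{Homological behaviour of stabilisation through the holomorph}

Let $\Hol(A)$ be the group of automorphisms $h$ of $A^+$ with $h(A)=A$ and $h(t)\in tA$. Each such $h$ is uniquely of the form $\rho_a\varphi^+$ with $a\in A$ and $\varphi\in\Aut(A)$. Restriction to $A$ gives an extension
\begin{equation}\label{eq-hol}
1\longrightarrow A\xrightarrow{\ \rho\ }\Hol(A)\longrightarrow\Aut(A)\longrightarrow1,
\end{equation}
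split by $\varphi\mapsto\varphi^+$. It yields a vanishing criterion that requires no polynomiality.

\begin{pr}\label{pr-hol}
Let $B$ be a functor on $\gr\times\gr$. If $\Hst_i(QB)=0$ and $\Hst_{i-1}(KB)=0$, then $\Hst_i(B)=0$.
\end{pr}

\begin{proof}
Take $A=\Z^{*n}$, and let $h\in\Hol(A)$ act on $B(A^+,A)$ by $B(h,h|_A)$. Put
\[W_n=H_i\big(\Hol(A);B(A^+,A)\big).\]
The inclusions $\Aut(A)\subset\Hol(A)\subset\Aut(A^+)$ and the equivariant maps $B(A,A)\to B(A^+,A)\to B(A^+,A^+)$ induce
\[H_i\big(\Aut(A);B(A,A)\big)\xrightarrow{\ \alpha_n\ }W_n\longrightarrow H_i\big(\Aut(A^+);B(A^+,A^+)\big).\]
On renaming $t$ as $x_{n+1}$, the composite becomes the stabilisation map. So every element of $\Ker\alpha_n$ dies after one stabilisation.

The normal subgroup $A$ of $\Hol(A)$ acts on $B(A^+,A)$ by $B(\rho_a,\mathrm{id})$, which is the action used to define $QB$ and $KB$. Applied to \eqref{eq-hol}, the exact sequence \eqref{eq-LHS} is therefore
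\begin{equation}\label{eq-W}
H_{i-1}\big(\Aut(A);KB(A,A)\big)\longrightarrow W_n\xrightarrow{\ \varepsilon_n\ }H_i\big(\Aut(A);H_0(A;B(A^+,A))\big).
\end{equation}
The composite $\varepsilon_n\alpha_n$ is induced by the identity of $\Aut(A)$ and by $\eta$. Hence it factors through $H_i(\Aut(A);QB(A,A))$.

Now let $n$ vary, keeping $t$ distinct from all the $x_j$. Extending automorphisms by $x_{n+1}\mapsto x_{n+1}$ gives a morphism between the extensions \eqref{eq-hol} in ranks $n$ and $n+1$, and the inclusion $\Z^{*n}\subset\Z^{*(n+1)}$ gives compatible maps of coefficients. The maps $\alpha_n$, the sequences \eqref{eq-W} and the factorisations of $\varepsilon_n\alpha_n$ thus form direct systems. In the colimit, which is exact, we obtain maps $\alpha$ and $\varepsilon$ with the following properties:
\begin{itemize}
\item $\alpha:\Hst_i(B)\to\colim_nW_n$ is injective, since an element of its kernel has a representative in some $\Ker\alpha_n$;
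\item $\varepsilon$ is injective, since $\Hst_{i-1}(KB)=0$;
\item $\varepsilon\alpha$ is zero, since it factors through $\Hst_i(QB)=0$.
\end{itemize}
It follows that $\Hst_i(B)=0$.
\end{proof}

The vanishing theorem now follows, in a two-variable form.

\begin{thm}\label{th-main}
If $B\in\Pd_d$ for some $d\geq0$, then $\Hst_i(B)=0$ for all $i$.
\end{thm}

\begin{proof}
The assertion is trivial for $i<0$, and also for $d=0$, where $B=0$. For $i\geq0$ and $d\geq1$ we use induction on $2i+d$, for all $B$ at once. By \eqref{eq-QK}, $QB\in\Pd_{d-1}$ and $KB\in\Pd_{d+1}$. As
\[2i+(d-1)=2(i-1)+(d+1)=2i+d-1,\]
the groups $\Hst_i(QB)$ and $\Hst_{i-1}(KB)$ vanish, by the inductive hypothesis or by the trivial cases. Proposition~\ref{pr-hol} gives $\Hst_i(B)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-intro}]
Suppose $F$ has degree at most $d$, and put $B(A,C)=F(A)\otimes_\Bbbk G(C)$, regarded as an abelian group. Each $B(-,C)$ is reduced and inherits the identity \eqref{eq-deg} from $F$. Thus $B\in\Pd_d$, and Theorem~\ref{th-main} applies.
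\end{proof}

\begin{rem}
The topological arguments of \cite{HW,RW} give, for the functors they cover, a range of ranks in which the homology groups themselves vanish. Like the proof in \cite{DV}, ours does not. It does bound the lifetime of a class: for $B\in\Pd_d$ and $i\geq0$, every class $z$ of degree $i$, in any rank, dies after $2^{2i+d}-1$ stabilisations.

To see this, let $d\geq1$ and run the same induction, so that $N=2^{2i+d-1}-1$ stabilisations kill $H_i$ for $QB$ and $H_{i-1}$ for $KB$. After $N$ stabilisations $\varepsilon\alpha(z)=0$, so $\alpha(z)$ comes from the left-hand term of \eqref{eq-W}. After $N$ more, $\alpha(z)=0$. After one more, $z=0$.
\end{rem}

\begin{rem}
The role of covariance can be seen in Proposition~\ref{pr-Q}. For $F(A)=A_{\mathrm{ab}}$ its proof reduces to the equality $[a]=\rho_a[t]-[t]$, so $QF=0$. For the dual coefficients $\Hom(A,\Z)$, by contrast, restriction identifies the coinvariants of $\Hom(A^+,\Z)$ with $\Hom(A,\Z)$ whenever $A$ is nontrivial, and the degree does not drop. This agrees with Satoh's computation \cite{Sat} that the stable $H_1$ with these coefficients is $\Z$.
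\end{rem}

\end{document}
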